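\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ml}{\mathcal}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Exact large-time asymptotics for the classical thermoelastic system in anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $L^2$ norm of the displacement for the classical thermoelastic system in $\R^n$, $n=1,2,3$, in an arbitrary homogeneous medium. For isotropic media, Chen and Takeda proved two-sided bounds with the rates $\sqrt t$, $\sqrt{\ln t}$ and $t^{-1/4}$. We replace these bounds by exact limits, and for $n=1,2$ we obtain the limits in every anisotropic medium. For $n=3$ we determine the optimal decay rate in every medium; it is always a rational power of $t$ times a power of $\ln t$. The isotropic rate turns out to be exceptional. For almost every elasticity tensor, and for cubic crystals, an initial momentum produces the slower rate $t^{-1/4}\sqrt{\ln t}$, with an explicit constant. An arbitrarily small change of one elastic modulus can even lower the optimal rate to $t^{-1/12}$. The main tool is a two-sided formula for the damping which is uniform over all frequencies, including those near multiple characteristics.

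\medskip
\noindent\textbf{AMS Classification (2020)} 35B40, 35Q79, 74F05, 74E10
\end{abstract}

\section{Introduction}
In a heat conducting elastic body, changes of strain produce heat and temperature gradients produce forces. The classical description of this exchange (see \cite{JR}) combines Hooke's law with Fourier's law $q=-K\nabla\theta$ for the heat flux. With unit density and specific heat, a homogeneous medium filling $\R^n$, $n=1,2,3$, is governed by
\begin{equation}\label{sys}
\begin{cases}
u_{tt}+A(D)u+\Gamma\nabla\theta=0,\\
\theta_t-\divv(K\nabla\theta)+\divv(\Gamma^Tu_t)=0,\\
u(0,x)=u_0(x),\ u_t(0,x)=u_1(x),\ \theta(0,x)=\theta_0(x).
\end{cases}
\end{equation}
Here $u\in\R^n$ is the displacement and $\theta\in\R$ is the temperature difference. The symbol of $A(D)$ is $A(\xi)_{ik}=\sum_{j,l}\mathsf C_{ijkl}\xi_j\xi_l$, where the real elasticity tensor satisfies $\mathsf C_{ijkl}=\mathsf C_{jikl}=\mathsf C_{klij}$. We assume that $A(\xi)$ is positive definite for $\xi\ne0$, that $K$ is symmetric and positive definite, and that the real coupling matrix $\Gamma$ is invertible. The medium is isotropic if
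\begin{equation}\label{iso}
A(\xi)=c_S^2|\xi|^2I+(c_P^2-c_S^2)\xi\xi^T,\qquad \Gamma=\gamma I,\qquad K=\kappa I,
\end{equation}
with $c_P>c_S>0$ and $\gamma,\kappa>0$. The model of \cite{CT}, which has two coupling constants, reduces to \eqref{iso} with $\gamma^2=\gamma_1\gamma_2$ after $\theta$ is multiplied by $\gamma_1/\gamma$.

Let us recall what is known. In an isotropic medium the solenoidal part of $u$ is a free wave, while the energy of the potential part $u^{p_0}$ decays at the parabolic rate \cite{JR}. The displacement itself was studied by Chen and Takeda \cite[Theorem 2.1]{CT}. For potential data in $L^1\cap L^2$ with a nonzero mean, they bounded each component of $u^{p_0}$ in $L^2$ from above and below by multiples of
\[
\ml A_1(t)=\sqrt t,\qquad \ml A_2(t)=\sqrt{\ln t},\qquad \ml A_3(t)=t^{-1/4}.
\]
They also identified the leading term. Optimal rates were later obtained for thermoelasticity of types II and III \cite{CI} and for undamped elastic waves \cite{T}. For the free wave equation, Kumar and Majdoub \cite{KM} recently turned the bounds of Ikehata \cite{I} into exact limits. All these works concern isotropic operators.

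In an anisotropic medium the Helmholtz decomposition no longer splits the system. In certain \emph{hyperbolic directions} an elastic wave is not damped at all. Reissig and Wirth \cite{RW} for $n=2$, and Wirth \cite{W} for $n\ge3$, analyzed these directions in order to prove dispersive estimates. Their general theory excludes directions with multiple characteristics, and \cite{W} treats those separately for cubic and hexagonal media. For first-order dissipative systems, a similar failure of damping on a set of directions was studied by Beauchard and Zuazua \cite{BZ}. We know of no two-sided $L^2$ estimate for the displacement in an anisotropic thermoelastic medium. Two questions thus arise:
\begin{itemize}
\item Does the norm of the displacement, divided by $\ml A_n(t)$, converge, and to what?
\item Are the rates $\ml A_n(t)$ a feature of thermoelasticity, or only of isotropy?
\end{itemize}

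This paper answers both. Theorem \ref{T1} gives exact limits in every medium for $n=1,2$, and in the isotropic medium for $n=3$. It contains \cite[Theorem 2.1]{CT}. In three dimensions the rate depends on the medium, and Theorem \ref{T2} determines it without any nondegeneracy assumption. Theorem \ref{T3} and Proposition \ref{Preg} show that for almost every medium
\[
\|u(t,\cdot)\|_{L^2}^2=\big(\Lambda_*+o(1)\big)\,t^{-1/2}\ln t,
\]
where $\Lambda_*$ is an explicit nonzero quadratic form in the total momentum.

The main difficulty is that eigenvalues collide, so that asymptotic expansions are not uniform in the direction of the frequency. We avoid it by using that the dissipation has rank one. The argument of the characteristic polynomial along the real axis then determines the damping up to constants (Proposition \ref{Pdamp}).

\medskip
\noindent\textbf{Notations:} All data are real valued. We put $\wh f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$ and $P_f=\int f\dd x$, and $\|\cdot\|$ is the $L^2$ norm for functions and the operator norm for matrices. The dot product is bilinear, and $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis. We write $\xi=r\omega$ with $r=|\xi|$, and
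\[
A=A(\omega),\qquad g=\Gamma\omega,\qquad k=\omega\cdot K\omega,\qquad B=A+gg^T.
\]
Thus $A$ is the isothermal and $B$ the adiabatic acoustic tensor. The constants in $\lesssim$, $\gtrsim$, $\simeq$ and the small constant $\delta>0$ depend only on the medium. In proofs of limits they may also depend on the data.

\section{Main results}
\subsection{Pretreatment by the cyclic decomposition}
As in \cite[Proposition 2.1]{W}, consider the cyclic subspace
\[
X(\omega)=\spn\{g,Ag,\dots,A^{n-1}g\}=\spn\{g,Bg,\dots,B^{n-1}g\}.
\]
Let $\ell$ be its maximal dimension, and let $Z=\{\omega\in\Sp^{n-1}:\dim X(\omega)<\ell\}$. This is an algebraic set of measure zero. With $\Pi(\omega)$ the orthogonal projection onto $X(\omega)$, we split
\[
u=u^d+u^c,\qquad \wh u^d=\Pi\wh u,\qquad \wh u^c=(I-\Pi)\wh u .
\]
The two parts are orthogonal in $L^2$, and the \emph{conservative part} solves $u^c_{tt}+A(D)u^c=0$. In the isotropic case $\ell=1$ and the \emph{dissipative part} $u^d$ equals $u^{p_0}$. If $\ell=n$, then $u^d=u$.

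Let $\omega\notin Z$. Since $g$ is a cyclic vector, $B|_X$ has simple eigenvalues $c_1^2,\dots,c_\ell^2$, with $c_j>0$, and its unit eigenvectors $w_j$ satisfy $a_j:=g\cdot w_j\ne0$. Define $\tilde c_j$ and $\tilde a_j\ne0$ in the same way from $A|_X$. We set
\[
m_B=\min_j|a_j|,\qquad m_A=\min_j|\tilde a_j|,\qquad d_j=\frac{ka_j^2}{2c_j^2}\quad(1\le j\le\ell),\qquad d_0=\frac{k}{1+g\cdot A^{-1}g}.
\]

\subsection{Main result on exact limits and leading terms}
Introduce the real vectors
\[
\alpha_j=\frac{w_j\cdot P_{u_1}}{c_j}\,w_j,\qquad \beta_j=\frac{a_jP_{\theta_0}}{c_j^2}\,w_j,\qquad \beta_0=\sum_{j=1}^\ell\beta_j=P_{\theta_0}B^{-1}g .
\]
The leading term $\varphi$ is defined by $\wh\varphi=0$ for $r>1$ and, for $r\le1$, by
\begin{equation}\label{phi}
r\wh\varphi(t,r\omega)=\sum_{j=1}^\ell\big(\alpha_j\sin(c_jrt)+i\beta_j\cos(c_jrt)\big)e^{-d_jr^2t}-i\beta_0e^{-d_0r^2t}.
\end{equation}
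For a unit vector $\zeta\in\R^n$, put $q_0=(\zeta\cdot\beta_0)^2$ and $q_j=\frac12\big((\zeta\cdot\alpha_j)^2+(\zeta\cdot\beta_j)^2\big)$ for $j\ge1$. Finally, let
\[
\Lambda_1(\zeta)=c_1q_1,\qquad \Lambda_2(\zeta)=\frac1{8\pi^2}\int_{\Sp^1}\sum_{j=0}^\ell q_j\dd\omega,\qquad \Lambda_3(\zeta)=\frac1{16\pi^{5/2}}\int_{\Sp^2}\sum_{j=0}^\ell\frac{q_j}{\sqrt{2d_j}}\dd\omega\in[0,\infty].
\]

\begin{theorem}\label{T1}
Consider \eqref{sys} in any medium, with $u_0,u_1,\theta_0\in L^1\cap L^2$, and let $t\to\infty$.
\begin{enumerate}[\rm(i)]
\item Suppose that $n\le2$, or that $n=3$ and $\ell=1$, or that $n=3$ and $u_0=u_1=0$. Then
\[
\|u^d(t)-\varphi(t)\|=o(\ml A_n(t))\qquad\text{and}\qquad \frac{\|\zeta\cdot u^d(t)\|^2}{\ml A_n(t)^2}\to\Lambda_n(\zeta)<\infty .
\]
\item If $n=3$, then always $\liminf t^{1/2}\|\zeta\cdot u^d(t)\|^2\ge\Lambda_3(\zeta)$.
\item The conservative part vanishes if $n=1$, and otherwise
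\begin{align*}
\frac{\|u^c(t)\|^2}{\ln t}&\to\frac1{8\pi^2}\int_{\Sp^1}|A^{-1/2}(I-\Pi)P_{u_1}|^2\dd\omega&&(n=2),\\
\|u^c(t)\|^2&\to\tfrac12\|u_0^c\|^2+\tfrac12\|A(D)^{-1/2}u_1^c\|^2&&(n=3).
\end{align*}
\end{enumerate}
Moreover, $\sum_m\Lambda_n(\mathbf e_m)>0$ if and only if $(P_{u_1},P_{\theta_0})\ne0$.
\end{theorem}

\begin{remark}
In the isotropic medium $\ell=1$, $w_1=\omega$ and $c_1^2=c^2:=c_P^2+\gamma^2$. For every $\zeta$ we then have $\Lambda_n(\zeta)\simeq|P_{u_1}|^2+P_{\theta_0}^2$, so Theorem \ref{T1} gives the componentwise rates of \cite{CT}. Summing over the components,
\[
\lim_{t\to\infty}\frac{\|u^{p_0}(t)\|^2}{\ml A_n(t)^2}=
\begin{cases}
\dfrac{P_{u_1}^2}{2c}+\dfrac{\gamma^2P_{\theta_0}^2}{2c^3}&\text{if }n=1,\\[3mm]
\dfrac{|P_{u_1}|^2}{16\pi c^2}+\dfrac{3\gamma^2P_{\theta_0}^2}{8\pi c^4}&\text{if }n=2,\\[3mm]
\dfrac1{4\pi^{3/2}\sqrt\kappa}\Big[\dfrac{|P_{u_1}|^2}{6\gamma c}+\dfrac{\gamma P_{\theta_0}^2}{c^3}\Big(\dfrac12+\dfrac{\gamma}{\sqrt2\,c_P}\Big)\Big]&\text{if }n=3.
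\end{cases}
\]
The profile \eqref{phi} is the anisotropic counterpart of the one in \cite{CT}.
\end{remark}

\begin{remark}
Our hypotheses concern the original data, whereas \cite{CT} requires their potential parts to be integrable. This matters when $n\ge2$. The Fourier transform of an integrable curl-free field is continuous and parallel to $\xi$, so it vanishes at $\xi=0$. Hence a nonzero total momentum is excluded in \cite{CT} for $n=2,3$, and it is allowed here.
\end{remark}

\subsection{Main results on optimal decay in three dimensions}
Let $n=3$. High frequencies near hyperbolic directions are damped only weakly, so we measure the data by
\[
\ml N=\esssup_{\xi}\,(1+|\xi|)\big(|\xi|\,|\wh u_0|+|\wh u_1|+|\wh\theta_0|\big).
\]
This is finite if $u_0\in W^{2,1}$ and $u_1,\theta_0\in W^{1,1}$. The decay function of the medium is
\[
\Phi(t)=\int_{\Sp^2}\min\Big\{1,\frac1{\sqrt t\,m_B(\omega)}\Big\}\dd\omega+\big|\{\omega\in\Sp^2:\ m_A(\omega)\le t^{-1/2}\}\big|.
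\]

\begin{theorem}\label{T2}
Consider \eqref{sys} for $n=3$ in any medium. There are a rational number $\rho\in(0,\frac12]$ and an integer $\nu\ge0$ such that $\Phi(t)\simeq t^{-\rho}(\ln t)^\nu$ for $t\ge2$. All data in $L^2$ with $\ml N<\infty$ satisfy
\[
\|u^d(t)\|^2\lesssim\ml N^2\,\Phi(t)\qquad(t\ge2).
\]
There exist such data for which $\|u^d(t)\|^2\gtrsim\Phi(t)$ for all $t\ge2$.
\end{theorem}

\begin{remark}\label{Rhex}
Increase the single modulus $\mathsf C_{3333}$ of an isotropic medium by $\varepsilon\in(0,c_P^2-c_S^2)$. This adds $\varepsilon\omega_3^2\mathbf e_3\mathbf e_3^T$ to $A$, and gives a degenerate hexagonal medium noticed in \cite{W}. Now $\ell=2$ and $X=\spn\{\omega,\mathbf e_3\}$ off $Z$. The two eigenvalues of $B|_X$ differ by at least $c_P^2-c_S^2-\varepsilon$. Also $a_1^2+a_2^2=\gamma^2$ and
\[
|a_1a_2|\,|c_1^2-c_2^2|=|g\times Bg|=\varepsilon\gamma^2|\omega_3|^3(1-\omega_3^2)^{1/2}.
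\]
The same holds for $A$. Hence $m_A\simeq m_B\simeq|\omega_3|^3(1-\omega_3^2)^{1/2}$ and $\Phi(t)\simeq t^{-1/6}$. The optimal rate for $\|u^d\|$ is $t^{-1/12}$, however small $\varepsilon$ is.
\end{remark}

We turn to typical media. Let $\ml D(\omega)=\det(g,Ag,A^2g)=\det(g,Bg,B^2g)$. Suppose that $A$ or $B$ has eigenvalues $\lambda_i$, and that $g$ has coordinates $g_i$ in an orthonormal eigenbasis. Vandermonde's formula gives
\begin{equation}\label{vdm}
\ml D=\pm g_1g_2g_3\prod_{i<j}(\lambda_i-\lambda_j).
\end{equation}
If $\ml D\not\equiv0$, then $\ell=3$, $u=u^d$ and $Z=\{\ml D=0\}$. Since $\ml D$ is odd, $Z$ is then a nonempty algebraic curve. We call the medium \emph{regular} if $\ml D\not\equiv0$ and the following conditions hold, where $\nabla$ and $\dist$ refer to the sphere:
\begin{enumerate}[\rm(R1)]
\item $\min\{m_A,m_B\}\gtrsim\dist(\omega,Z)$ on $\Sp^2\setminus Z$;
\item there is a finite set $F$ such that, on $Z\setminus F$, $\nabla\ml D\ne0$ and $B$ has simple eigenvalues.
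\end{enumerate}
Near a point of $Z\setminus F$ the eigenpairs of $B$ are smooth. By \eqref{vdm}, exactly one of them, denoted $(c^2,w)$, has a coupling $a=g\cdot w$ that vanishes on $Z$. By (R1), $|\nabla a|\gtrsim1$ on $Z\setminus F$.

\begin{theorem}\label{T3}
Consider \eqref{sys} for $n=3$ in a regular medium, with $u_0,u_1,\theta_0\in L^1\cap L^2$ and $\ml N<\infty$. Then, with $\mathrm ds$ denoting arc length,
\begin{equation}\label{log}
\lim_{t\to\infty}\frac{\sqrt t}{\ln t}\,\|\zeta\cdot u(t)\|^2=\frac1{32\pi^{5/2}}\int_Z\frac{(\zeta\cdot w)^2(w\cdot P_{u_1})^2}{c\sqrt k\,|\nabla a|}\dd s .
\end{equation}
\end{theorem}

Let $\Lambda_*(P_{u_1})$ be the sum of the right side over $\zeta=\mathbf e_1,\mathbf e_2,\mathbf e_3$. It is the limit of $\sqrt t\,\|u(t)\|^2/\ln t$.

\begin{prop}\label{Preg}
\begin{enumerate}[\rm(i)]
\item Fix $\Gamma$ and $K$. For Lebesgue-almost every admissible $\mathsf C$ the medium is regular, and the quadratic form $\Lambda_*$ vanishes at most on a line. If $\Gamma=\gamma I$, then $\Lambda_*$ is positive definite for almost every $\mathsf C$.
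\item Consider a cubic crystal, that is, $\Gamma=\gamma I$, $K=\kappa I$ and
\[
A=c_{44}I+(c_{12}+c_{44})\omega\omega^T+\chi\diag(\omega_i^2),\qquad\chi=c_{11}-c_{12}-2c_{44}\ne0 .
\]
Put $\mu=c_{12}+c_{44}+\gamma^2$ and assume $\mu(\chi+2\mu)\neq0$, which holds whenever $c_{12}\ge0$. Then the medium is regular, and
\[
\Lambda_*(P)=\frac{|P|^2}{16\pi^{5/2}\sqrt\kappa\,|\gamma\chi|}\bigg(\frac{\pi|\chi+2\mu|}{\sqrt{c_{44}}}+|\mu|\int_0^{2\pi}\frac{\mathrm d\vartheta}{\sqrt{c_{44}+\frac\chi2\sin^2\vartheta}}\bigg).
\]
\end{enumerate}
\end{prop}

\begin{table}[ht]
\centering
\caption{Decay of $\|u^d(t)\|$ in three dimensions}
\smallskip
\begin{tabular}{llll}
\toprule
Medium & Data & Rate & Sharpness\\
\midrule
Isotropic & $(P_{u_1},P_{\theta_0})\ne0$ & $t^{-1/4}$ & exact limit\\
Arbitrary & $u_0=u_1=0$, $P_{\theta_0}\ne0$ & $t^{-1/4}$ & exact limit\\
Generic or cubic & $\Lambda_*(P_{u_1})>0$ & $t^{-1/4}\sqrt{\ln t}$ & exact limit\\
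Remark \ref{Rhex} & $\ml N<\infty$ & $t^{-1/12}$ & attained\\
Arbitrary & $\ml N<\infty$ & $\sqrt{\Phi(t)}$ & attained\\
\bottomrule
\end{tabular}
\end{table}

\section{Behavior of solutions in the Fourier space}
\subsection{Pretreatment by a symmetric first-order system}
Let $V=(rA^{1/2}\wh u,\,i\wh u_t,\,i\wh\theta)\in\mathbb C^{2n+1}$, and let $e$ be the last standard basis vector of $\mathbb C^{2n+1}$. Then \eqref{sys} becomes $V(t)=E(t)V(0)$, where
\[
E(t)=e^{-irtM},\qquad M=H-irk\,ee^T,\qquad H=\begin{pmatrix}0&A^{1/2}&0\\A^{1/2}&0&g\\0&g^T&0\end{pmatrix}.
\]
This formula defines the solution for data in $L^2$. Since $H$ is real and symmetric,
\begin{equation}\label{energy}
\partial_t|V|^2=-2kr^2|e\cdot V|^2,
\end{equation}
so $E(t)$ is a contraction. Treat $u_0$ and $(u_1,\theta_0)$ separately, and use $r|\wh u|+|\wh u_t|\lesssim|V|$. This gives
\begin{equation}\label{crude}
|\wh u(t,\xi)|\lesssim|\wh u_0|+\min\{t,r^{-1}\}\big(|\wh u_1|+|\wh\theta_0|\big).
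\end{equation}
We use Plancherel's theorem in the form
\begin{equation}\label{planch}
\|f\|^2=(2\pi)^{-n}\int_{\Sp^{n-1}}\int_0^\infty|r\wh f(r\omega)|^2r^{n-3}\dd r\dd\omega .
\end{equation}

Let $\ml X$ be the complexification of $X\times X\times\R$. Both $\ml X$ and its orthogonal complement are invariant under $M$. The vector $r\wh u^d$ is $A^{-1/2}$ times the first block of the $\ml X$-component of $V$. For $\omega\notin Z$, direct multiplication shows that $H|_{\ml X}$ has the simple eigenvalues $\pm c_j$ and $0$, with orthonormal eigenvectors
\begin{equation}\label{eigv}
h_{\pm j}=\frac1{\sqrt2}\Big(\pm\frac{A^{1/2}w_j}{c_j},\ w_j,\ \pm\frac{a_j}{c_j}\Big),\qquad h_0=\sqrt{\frac{d_0}k}\,\big(-A^{-1/2}g,\ 0,\ 1\big).
\end{equation}
Note that $k(e\cdot h_j)^2=d_{|j|}$ for $-\ell\le j\le\ell$.

\subsection{Asymptotic expansions along a ray}
The eigenvalue expansion in the next proof is known; see \cite[Proposition 2.5]{W}. We need no uniformity in $\omega$.

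\begin{prop}\label{Pray}
Let the data belong to $L^1$ and fix $\omega\notin Z$. Then
\[
\sup_{t\ge0}\ r\,|\wh u^d(t,r\omega)-\wh\varphi(t,r\omega)|\to0\qquad\text{as }r\to0 .
\]
\end{prop}
\begin{proof}
The eigenvalues of $H|_{\ml X}$ are simple. Hence those of $M|_{\ml X}$ are $z_j(r)=z_j(0)-id_{|j|}r+O(r^2)$, and their eigenprojections tend to $h_jh_j^T$. As $d_{|j|}>0$, for small $r$ we have
\[
\big|e^{-irtz_j(r)}-e^{-irtz_j(0)-d_{|j|}r^2t}\big|\le C_\omega r^3t\,e^{-d_{|j|}r^2t/2}\le C_\omega'r .
\]
Moreover $V(0)\to V_*=(0,iP_{u_1},iP_{\theta_0})$. So, up to an error which is $o(1)$ uniformly in $t$, the $\ml X$-component of $V(t)$ equals
\[
\sum_{j=-\ell}^{\ell}e^{-irtz_j(0)-d_{|j|}r^2t}(h_j\cdot V_*)h_j .
\]
Apply $A^{-1/2}$ to the first block. By \eqref{eigv} and the identity $B^{-1}g=(d_0/k)A^{-1}g$, the result is the right side of \eqref{phi}.
\end{proof}

\subsection{Uniform pointwise estimates}
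For $\omega\notin Z$ and $r>0$, define the smallest damping rate and its model by
\[
\sigma(r,\omega)=\min\{-r\im z:\ z\text{ an eigenvalue of }M|_{\ml X}\},\qquad \sigma_*(r,\omega)=\min\{r^2m_B^2,\ m_A^2\}.
\]

\begin{prop}\label{Pdamp}
Uniformly in $\omega\notin Z$, $r>0$ and $t\ge0$,
\[
\sigma\simeq\sigma_*\qquad\text{and}\qquad\|E(t)|_{\ml X}\|\lesssim e^{-\delta\sigma_*t}.
\]
\end{prop}
The proof uses the phase function from the classical Hermite--Biehler theory; see \cite{KT} for that theory in the context of rank-one perturbations. The two-term form of $\sigma_*$ was suggested by Veseli\'c's work on one-dimensional damping \cite{V}.

\begin{proof}
Throughout, all matrices are restricted to $\ml X$ or $X$. Expansion in the last diagonal entry gives
\[
p(z):=\det(z-M)=p_0(z)+irk\,p_1(z),\qquad p_0=\det(z-H),\quad p_1=\det(z^2-A).
\]
The polynomials $p_0,p_1$ are real. Cramer's rule and the Schur complement formula yield
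\begin{equation}\label{res}
\frac{p_1}{p_0}=\sum_{j=-\ell}^{\ell}\frac{(e\cdot h_j)^2}{z-z_j(0)},\qquad \frac{p_0}{p_1}=z-\sum_{j=1}^\ell\frac{\tilde a_j^2\,z}{z^2-\tilde c_j^2},
\end{equation}
where $z_{\pm j}(0)=\pm c_j$ and $z_0(0)=0$. All $2\ell+1$ residues of $p_1/p_0$ are nonzero. Thus $p_0$ and $p_1$ have no common zero, and $p$ has no real zero. By \eqref{energy}, the zeros of $p$ are $x_j-is_j$ with $x_j\in\R$ and $s_j>0$. Let $s=\min_js_j=\sigma/r$. On the real axis consider
\[
\psi(x):=-\frac{\mathrm d}{\mathrm dx}\arg p(x)=\sum_j\frac{s_j}{(x-x_j)^2+s_j^2}=\frac{rk\,(p_0'p_1-p_0p_1')}{p_0^2+r^2k^2p_1^2}.
\]
By \eqref{res}, $\psi$ takes the values $1/(rd_j)$, $0\le j\le\ell$, at the zeros of $p_0$. It takes the values $2rk/\tilde a_j^2$ at the zeros of $p_1$. Let $\Psi$ be the largest of all these values.

Clearly $\Psi\le(2\ell+1)/s$. For the converse, choose $j$ with $s_j=s$. The $j$-th summand of $\psi$ has integral $\pi/2$ over $[x_j-s,x_j+s]$. Therefore $\arg p$ takes a value in $\frac\pi2\mathbb Z$ at some point of this interval, and $p_0p_1$ vanishes there. At that point $\psi\ge1/(2s)$. Hence $\Psi\simeq1/s$. Since $d_j\simeq a_j^2$ for $j\ge1$ and $d_0\simeq1\gtrsim m_B^2$, we obtain
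\[
\frac1\sigma\simeq\frac\Psi r\simeq\max\Big\{\frac1{r^2m_B^2},\frac1{m_A^2}\Big\}=\frac1{\sigma_*}.
\]

Finally, $T=E(1/\sigma)$ is a contraction with spectral radius $e^{-1}$. On the circle $|z|=e^{-1/2}$,
\[
\|(z-T)^{-1}\|\le\frac{\|z-T\|^{2\ell}}{|\det(z-T)|}\le\frac{2^{2\ell}}{(e^{-1/2}-e^{-1})^{2\ell+1}}.
\]
Cauchy's formula gives $\|T^m\|\lesssim e^{-m/2}$ for $m\in\mathbb N$. As $E(t)$ is a contraction, $\|E(t)\|\lesssim e^{-\sigma t/2}$.
\end{proof}

Purely thermal data satisfy a bound that does not involve the couplings.

\begin{prop}\label{Pheat}
For all $\omega$, $r>0$ and $t>0$, we have $|E(t)e|^2\lesssim\min\{1,(r^2t)^{-1}\}$.
\end{prop}
\begin{proof}
Since $M^T=M$, also $E^T=E$. Hence $|E(t)e|^2=\sum_v|e\cdot E(t)v|^2$, where $v$ runs over the standard basis. By \eqref{energy}, each summand has time integral at most $1/(2kr^2)$. The function $|E(t)e|^2$ is nonincreasing, so $t|E(t)e|^2\le(2n+1)/(2kr^2)$. It is also at most $1$.
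\end{proof}

\section{Large-time asymptotics for the displacement}
\subsection{Exact limits and leading terms}
We prove Theorem \ref{T1}. The right side of \eqref{phi} is bounded, vanishes at $t=0$, and has time derivative $O(r)$. Thus
\begin{equation}\label{phib}
r|\wh\varphi|\lesssim\min\{rt,1\}.
\end{equation}
The speeds $c_j$ are positive and distinct. So for fixed $\omega\notin Z$ and $r\le1$,
\begin{equation}\label{square}
|\zeta\cdot r\wh\varphi|^2=\sum_{j=0}^\ell q_je^{-2d_jr^2t}+\ml R,
\end{equation}
where $\ml R$ is a finite linear combination of functions $e^{-dr^2t}\cos(\lambda rt)$ with $d>0$ and $\lambda\ne0$. The numbers $d$, $\lambda$ and the coefficients do not depend on $r$ or $t$.

By \eqref{crude}, the datum $u_0$ and the frequencies $r\ge1$ contribute $O(1)$ to $\|u^d\|$. For $n\le2$ we may therefore assume $u_0=0$ and consider only $r\le1$. Then $\wh u^d$ also satisfies \eqref{phib}.

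\medskip
\noindent\underline{The case $n=1$.} Put $r=\eta/t$ in \eqref{planch}. After division by $t$, the integrand for $u^d-\varphi$ is $\eta^{-2}|r(\wh u^d-\wh\varphi)|^2$. It is $O(\min\{1,\eta^{-2}\})$, and it tends to zero pointwise by Proposition \ref{Pray}. Hence $\|u^d-\varphi\|^2=o(t)$. Dominated convergence also gives
\[
\frac{\|\varphi\|^2}t\to\frac1\pi\int_0^\infty\frac{\alpha_1^2\sin^2(c_1\eta)+\beta_1^2(1-\cos(c_1\eta))^2}{\eta^2}\dd\eta=\frac{c_1}2(\alpha_1^2+\beta_1^2)=\Lambda_1 .
\]

\noindent\underline{The case $n=2$.} The region $r\le1/t$ contributes $O(1)$, by \eqref{phib}. In the remaining region put $r=t^{-\tau}$. Then
\[
\frac1{\ln t}\int_{\Sp^1}\int_{1/t}^1|r(\wh u^d-\wh\varphi)|^2\frac{\mathrm dr}r\dd\omega=\int_{\Sp^1}\int_0^1|r(\wh u^d-\wh\varphi)|^2\dd\tau\dd\omega\to0
\]
by Proposition \ref{Pray} and bounded convergence. For fixed $d>0$ and $\lambda\ne0$ we have
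\[
\int_{1/t}^1e^{-dr^2t}\frac{\mathrm dr}r=\frac12\ln t+O(1),\qquad\Big|\int_{1/t}^1e^{-dr^2t}\cos(\lambda rt)\frac{\mathrm dr}r\Big|\le\frac2{|\lambda|},
\]
the latter by the second mean value theorem. By \eqref{square}, the quantity $(\ln t)^{-1}\int_{1/t}^1|\zeta\cdot r\wh\varphi|^2r^{-1}\dd r$ tends to $\frac12\sum_jq_j$ for each $\omega\notin Z$. It is bounded uniformly in $\omega$ by \eqref{phib}. Integration over $\Sp^1$ gives the limit $\Lambda_2(\zeta)$.

\medskip
\noindent\underline{The case $n=3$.} Put $r=\eta/\sqrt t$, so that
\[
\sqrt t\,\|\zeta\cdot u^d\|^2=(2\pi)^{-3}\int_{\Sp^2}\int_0^\infty|\zeta\cdot r\wh u^d|^2\dd\eta\dd\omega .
\]
Fix $\omega\notin Z$ and $R>0$. Proposition \ref{Pray}, \eqref{square} and the Riemann--Lebesgue lemma give
\begin{equation}\label{loc3}
\int_0^R|\zeta\cdot r\wh u^d|^2\dd\eta\to\sum_{j=0}^\ell q_j\int_0^Re^{-2d_j\eta^2}\dd\eta .
\end{equation}
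As $R\to\infty$, the right side tends to $\frac{\sqrt\pi}2\sum_jq_j(2d_j)^{-1/2}$. Fatou's lemma proves (ii).

For (i) we need an integrable majorant. If $\ell=1$, then $m_A=m_B=|g|\simeq1$. By Proposition \ref{Pdamp}, the region $r\ge1$ contributes an exponentially small amount to $\|u^d\|$, and $r|\wh u^d|+r|\wh\varphi|\lesssim e^{-\delta\eta^2}$ for $r\le1$.

If $u_0=u_1=0$, Proposition \ref{Pheat} gives $r|\wh u^d|\lesssim\min\{1,\eta^{-1}\}$ for all $r$. The same bound holds for $r\wh\varphi$, because $\alpha_j=0$, $d_0\simeq1$, and $|\beta_j|e^{-d_j\eta^2}\lesssim|a_j|e^{-\delta a_j^2\eta^2}$ for $j\ge1$.

In both cases the majorant is square integrable and independent of $\omega$. Dominated convergence, with Proposition \ref{Pray} and \eqref{loc3}, proves (i).

\medskip
\noindent\underline{The conservative part and positivity.} Let $(\lambda^2,v)$ run over the eigenpairs in an orthonormal eigenbasis of $A|_{X^\perp}$. Then
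\[
|\wh u^c|^2=\sum\Big|\cos(\lambda rt)\,v\cdot\wh u_0+\frac{\sin(\lambda rt)}{\lambda r}\,v\cdot\wh u_1\Big|^2 .
\]
For $n=2$, only $u_1$ and the region $1/t<r<1$ matter. There we may replace $\wh u_1$ by $P_{u_1}$ at the cost $o(\ln t)$. It remains to use $\int_{1/t}^1\sin^2(\lambda rt)r^{-1}\dd r=\frac12\ln t+O(1)$. For $n=3$ we have $\wh u_1/r\in L^2$. The Riemann--Lebesgue lemma on almost every ray and dominated convergence in $\omega$ give the stated limit. This proves (iii).

Finally, $\beta_0\ne0$ if $P_{\theta_0}\ne0$. Since $g\in X$, some $\alpha_j$ is nonzero whenever $g\cdot P_{u_1}\ne0$. If $P_{u_1}\ne0$, this happens for almost every $\omega$. The last assertion of the theorem follows. \qed

\subsection{Optimal decay in an arbitrary medium}
We prove Theorem \ref{T2}. Give $\Omega=(0,1)\times(\Sp^2\setminus Z)$ the measure $\mathrm dr\dd\omega$, and let
\[
W(t)=\big|\{(r,\omega)\in\Omega:\ t\sigma_*(r,\omega)\le1\}\big|.
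\]
This set is the union of $\{rm_B\le t^{-1/2}\}$ and $\{m_A\le t^{-1/2}\}$, whose measures are the two terms of $\Phi$. Hence $\Phi/2\le W\le\Phi$.

The functions $m_A,m_B$ are semialgebraic by the Tarski--Seidenberg theorem. We use the following theorem of Comte, Lion and Rolin \cite{CLR}. \emph{Suppose that the members of a globally subanalytic (for example, semialgebraic) family of sets have dimension at most $m$ and finite $m$-dimensional volume. Then this volume is a polynomial in globally subanalytic functions of the parameter and in their logarithms.}

Globally subanalytic functions of one variable have Puiseux expansions at infinity, and $W>0$. Therefore $W(t)\sim Ct^{-\rho}(\ln t)^\nu$ with $C>0$, $\rho\in\mathbb Q$ and an integer $\nu\ge0$. Since $\sigma_*>0$ on $\Omega$, we have $W(t)\to0$, so $\rho>0$. Since $m_B\le|g|$, we have $\Phi\gtrsim t^{-1/2}$, so $\rho\le\frac12$.

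In particular $W(t/\lambda)\lesssim\lambda W(t)$ for $\lambda\ge1$ and $t\ge2$. For each fixed $b>0$ it follows that
\begin{equation}\label{lap}
e^{-b}W(t)\le\int_\Omega e^{-bt\sigma_*}\dd r\dd\omega\le\sum_{j\ge0}e^{-bj}\,W\Big(\frac t{j+1}\Big)\le C_bW(t).
\end{equation}

By \eqref{planch} and Proposition \ref{Pdamp},
\[
\|u^d(t)\|^2\lesssim\ml N^2\int_{\Sp^2}\int_0^\infty e^{-2\delta t\sigma_*}(1+r)^{-2}\dd r\dd\omega .
\]
Because $\sigma_*$ is nondecreasing in $r$, the integral over $r>1$ is at most the middle integral in \eqref{lap} with $b=2\delta$. So is the integral over $r<1$. This proves the upper bound.

For the lower bound, let $(r,\omega)\in\Omega$ with $\omega_3>0$. Choose a unit eigenvector $h=(h',h'',h''')\in\ml X$ of $M$ whose eigenvalue $z$ satisfies $-r\im z=\sigma$. The choice can be made semialgebraic, hence measurable. We have $|z|\lesssim1$ and
\[
A^{1/2}h''=zh',\qquad A^{1/2}h'+h'''g=zh''.
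\]
Thus $|h''|+|h'''|\lesssim|h'|$, and so $|h'|\gtrsim1$.

Define the data by $V(0)=h$ on this half ball, by $\wh f(-\xi)=\overline{\wh f(\xi)}$ on the opposite half ball, and by zero elsewhere. They are real and have $\ml N<\infty$. They belong to $L^2$, since $|\xi|^{-1}$ is locally square integrable in $\R^3$. On the first half ball $r|\wh u^d|\gtrsim e^{-\sigma t}$. As $\sigma\lesssim\sigma_*$ and $\sigma_*$ is even in $\omega$, \eqref{lap} gives $\|u^d(t)\|^2\gtrsim W(t)$. \qed

\subsection{The logarithmic law in a regular medium}
We prove Theorem \ref{T3}. Put $J(t,\omega)=\int_0^\infty|\zeta\cdot r\wh u|^2\dd r$, so that $\|\zeta\cdot u\|^2=(2\pi)^{-3}\int_{\Sp^2}J\dd\omega$. By (R1) and Proposition \ref{Pdamp},
\begin{equation}\label{dom}
r^2|\wh u|^2\lesssim(1+r)^{-2}\exp\big(-\delta t\min\{r^2,1\}\dist(\omega,Z)^2\big),
\end{equation}
and therefore
\begin{equation}\label{Jb}
J(t,\omega)\lesssim\min\Big\{1,\frac1{\sqrt t\,\dist(\omega,Z)}\Big\}.
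\end{equation}

\noindent\underline{Step 1: removing the exceptional points.} The compact semialgebraic curve $Z$ is a finite union of points and arcs of finite length. Given $L>0$, write $Z=Z'\cup Z''$. Here $Z'\subset Z\setminus F$ is a finite union of compact arcs, and $Z''$ is a finite union of points and arcs of total length at most $L$.

For $s\in Z'$, let $\omega(s,\epsilon)$ be the point at signed distance $\epsilon$ on the geodesic normal to $Z$ at $s$. For small $\epsilon_0$, these are coordinates on a tube $U=\{s\in Z',\ |\epsilon|\le\epsilon_0\}$. On $U$ we have $\dist(\omega,Z)=|\epsilon|$ and $\mathrm d\omega=(1+O(\epsilon))\dd\epsilon\dd s$.

If $\omega\notin U$, then either $\dist(\omega,Z)>\epsilon_0$, or $\dist(\omega,Z)=\dist(\omega,Z'')$. The $b$-neighborhood of $Z''$ has area at most $CLb+C_Lb^2$. A dyadic decomposition in the distance and \eqref{Jb} give
\begin{equation}\label{out}
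\int_{\Sp^2\setminus U}J\dd\omega\le CL\,t^{-1/2}\ln t+C_L'\,t^{-1/2},
\end{equation}
where $C$ does not depend on $L$.

\medskip
\noindent\underline{Step 2: the limit across the curve.} Fix $s\in Z'$, and evaluate $w,c,k,\nabla a$ at $s$. We claim that
\begin{equation}\label{claim}
\sqrt t\,|\epsilon|\,J(t,\omega(s,\epsilon))\to G(s):=\frac{\sqrt\pi\,(\zeta\cdot w)^2(w\cdot P_{u_1})^2}{4c\sqrt k\,|\nabla a|}\qquad\text{as }\epsilon\to0,\ \sqrt t\,|\epsilon|\to\infty .
\end{equation}
With $r=\eta/(\sqrt t|\epsilon|)$, the left side equals $\int_0^\infty|\zeta\cdot r\wh u|^2\dd\eta$. By \eqref{dom}, the part $r\ge1$ is $O(\sqrt t|\epsilon|e^{-\delta t\epsilon^2})=o(1)$, and for $r\le1$ the integrand is $O(e^{-\delta\eta^2})$. So it suffices to treat $\eta$ in a compact subinterval of $(0,\infty)$. There $r\to0$ uniformly.

By (R2), the matrix $H$ at $s$ has seven simple eigenvalues, with eigenvectors given by \eqref{eigv}. Hence $M$ has smooth eigenvalues $z$, eigenprojections and unit eigenvectors $h$ near $(r,\epsilon)=(0,0)$. Taking the inner product of $Mh=zh$ with $h$ gives $\im z=-rk|e\cdot h|^2$. Thus
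\begin{equation}\label{mod}
|e^{-irtz}|=\exp\big(-k(\omega)\,\eta^2\epsilon^{-2}|e\cdot h|^2\big).
\end{equation}
For five of the eigenvectors, $e\cdot h\ne0$ at $(0,0)$. Their contributions tend to zero by \eqref{mod}.

Let $z_\pm,h_\pm$ be the other two eigenpairs, with $z_\pm=\pm c$ at $(0,0)$. At $\epsilon=0$ we have $g\cdot w=0$ and $Aw=c^2w$. So $(\pm w,w,0)/\sqrt2$ is an eigenvector of $M$ for every $r$, and $e\cdot h_\pm$ vanishes identically on $\epsilon=0$. At $r=0$, \eqref{eigv} gives $|e\cdot h_\pm|^2=a(\omega)^2/(2c(\omega)^2)$. Taylor's formula in $\epsilon$ therefore yields
\[
|e\cdot h_\pm|^2=\epsilon^2\Big(\frac{|\nabla a|^2}{2c^2}+o(1)\Big)\qquad\text{as }(r,\epsilon)\to(0,0).
\]
Since $V(0)\to(0,iP_{u_1},iP_{\theta_0})$, we conclude that
\[
r\wh u=\frac{i\,(w\cdot P_{u_1})}{2c}\big(e^{-irt\re z_+}-e^{-irt\re z_-}\big)e^{-k|\nabla a|^2\eta^2/(2c^2)}\,w+o(1).
\]
With $\phi(\eta)=rt\re(z_+-z_-)$, this gives
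\[
|\zeta\cdot r\wh u|^2=\frac{(\zeta\cdot w)^2(w\cdot P_{u_1})^2}{2c^2}\,(1-\cos\phi)\,e^{-k|\nabla a|^2\eta^2/c^2}+o(1).
\]
Now $\phi'=\sqrt t\,|\epsilon|^{-1}(2c+o(1))\to\infty$ and $\phi''=O(\epsilon^{-2})$, so $\phi''/(\phi')^2=O(1/t)$. One integration by parts shows that the term with $\cos\phi$ has integral $o(1)$. The remaining Gaussian integral over $(0,\infty)$ equals $G(s)$. This proves \eqref{claim}.

\medskip
\noindent\underline{Step 3: integration over the tube.} The strip $|\epsilon|\le t^{-1/2}$ contributes $O(t^{-1/2})$, by \eqref{Jb}. In the rest of $U$ put $\epsilon=\pm t^{-\tau}$ with $0<\tau<\frac12$, so that $|\mathrm d\epsilon|=|\epsilon|\ln t\dd\tau$. By \eqref{Jb}, $\sqrt t|\epsilon|J$ is bounded. Bounded convergence and \eqref{claim} give
\[
\frac{\sqrt t}{\ln t}\int_UJ\dd\omega\to\sum_\pm\int_{Z'}\int_0^{1/2}G(s)\dd\tau\dd s=\int_{Z'}G\dd s .
\]
The function $G$ is bounded on $Z\setminus F$. Combining this limit with \eqref{out} and letting $L\to0$, we obtain \eqref{log}. \qed

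\section{Final remarks}
The growth rates of \cite{CT} in one and two dimensions hold in every homogeneous medium. The three-dimensional rate $t^{-1/4}$ holds in every medium for thermal data, but for an initial momentum it fails in almost every medium.

The limits of these results are as follows. Theorems \ref{T2} and \ref{T3} require $\ml N<\infty$, which Theorem \ref{T1} does not. We do not claim that the extremal data in Theorem \ref{T2} are integrable. For nonregular media with $\ell\ge2$ and general data, we obtain the optimal rate but no exact constant. We have also not extended the second-order profile of \cite{CT} to anisotropic media.

\appendix
\section{Regularity of generic media and cubic crystals}
\begin{proof}[Proof of Proposition \ref{Preg}{\rm(i)}]
For $\omega\in\Sp^2$ and a symmetric $3\times3$ matrix $S$, put $y=g\times Sg$ and $\ml D=\det(g,Sg,S^2g)$. Let $S'$ be the compression of $S$ to $g^\perp$, and let $v$ be the component of $Sg/|g|$ in $g^\perp$. Then
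\begin{equation}\label{Dv}
|y|=|g|^2|v|,\qquad\ml D=\pm|g|^3\det(v,S'v).
\end{equation}
Consider the following submanifolds of the space of pairs $(\omega,S)$:
\begin{itemize}
\item $\{\ml D=0,\ v\ne0\}$, of codimension $1$, since the derivative of $\ml D$ in $S'$ is nonzero there;
\item $\{v=0\}$, of codimension $2$, and $\{v=0,\ S'\text{ scalar}\}$, of codimension $4$;
\item the sets where $S+gg^T$ has exactly two distinct eigenvalues or only one, of codimensions $2$ and $5$.
\end{itemize}
The map $b\mapsto b\omega^T+\omega b^T$ is injective on $\R^3$, and $\mathsf C$ is a symmetric bilinear form on symmetric matrices. Hence, for fixed $\omega$, the linear map $\mathsf C\mapsto A(\omega)$ is onto the symmetric matrices. So $(\mathsf C,\omega)\mapsto(\omega,A(\omega))$ is a submersion on the open set of admissible tensors. By the parametric transversality theorem, for almost every $\mathsf C$ the map $\omega\mapsto(\omega,A(\omega))$ is transverse to all five submanifolds. Fix such a $\mathsf C$ and take $S=A$. Then:
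\begin{enumerate}[(a)]
\item $\nabla\ml D\ne0$ on $Z\cap\{y\ne0\}$;
\item the zeros of $v$ are nondegenerate, hence finitely many, and $A'$ has distinct eigenvalues at each;
\item $B$ has a multiple eigenvalue at only finitely many points.
\end{enumerate}
In particular $\ml D\not\equiv0$ and (R2) holds.

Near a zero $\omega_0$ of $v$, take smooth orthonormal eigenvectors $f_1,f_2$ of $A'$, and put $v_i=v\cdot f_i$. By (b), $(v_1,v_2)$ are local coordinates. By \eqref{Dv}, $|\ml D|\simeq|v_1v_2|$ and $|y|\simeq|v|$. So $|\ml D|\gtrsim|y|\dist(\omega,Z)$ near $\omega_0$. By (a) and compactness, this inequality holds on the whole sphere.

On the other hand, $y=g\times Ag=g\times Bg$. In the notation of \eqref{vdm}, $|y|\ge|g_2g_3(\lambda_2-\lambda_3)|$, and so $|\ml D|\lesssim|g_1|\,|y|$. The same holds for $g_2$ and $g_3$, and for both $A$ and $B$. Thus $|\ml D|\lesssim|y|\min\{m_A,m_B\}$. As $y\ne0$ off $Z$, (R1) follows.

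The map $\omega\mapsto g/|g|$ is a diffeomorphism of $\Sp^2$, and $y\perp g$. By the hairy ball theorem, $y$ has a zero $\omega_0$. On the branch $\{v_i=0\}$ of $Z$ through $\omega_0$, the vector $f_i$ is an eigenvector of $B$ orthogonal to $g$, so $w=\pm f_i$. If $\Lambda_*(P)=0$, then $P\cdot f_i=0$ along this branch for $i=1,2$. By continuity, $P$ is parallel to $g(\omega_0)$.

If $\Gamma=\gamma I$, the zeros of $y$ are the critical points of $\omega\cdot A(\omega)\omega$ on $\Sp^2$, because this quartic has Euclidean gradient $4A(\omega)\omega$. It is even, and nonconstant on the sphere by (b). A maximum point and a minimum point are therefore two nonparallel zeros of $y$. This forces $P=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Preg}{\rm(ii)}]
Adding multiples of $I$ and $gg^T$ to $A$ does not change $\ml D$. Hence, as in \cite{W},
\[
\ml D=\gamma^3\chi^3\,\omega_1\omega_2\omega_3\prod_{i<j}(\omega_j^2-\omega_i^2).
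\]
So $Z$ consists of nine great circles. Let $F$ be the set of their intersection points. Then $\nabla\ml D\ne0$ on $Z\setminus F$.

Let $w$ be a unit eigenvector of $A$ or $B$ with eigenvalue $c_{44}+\lambda$, and put $p=\omega\cdot w$. In this proof $w_l$ denotes the $l$-th coordinate of $w$. Then
\begin{equation}\label{cub}
(\lambda-\chi\omega_l^2)\,w_l=\mu'p\,\omega_l\qquad(l=1,2,3),
\end{equation}
where $\mu'=c_{12}+c_{44}$ for $A$ and $\mu'=\mu$ for $B$.

Let $d=\dist(\omega,Z)>0$. Then $|\omega_i|\gtrsim d$ and $\big||\omega_i|-|\omega_l|\big|\gtrsim d$ for $l\ne i$. Choose $i$ minimizing $|\lambda-\chi\omega_i^2|$. For $l\ne i$ we have $|\lambda-\chi\omega_l^2|\ge\frac12|\chi|\,|\omega_l^2-\omega_i^2|$, so \eqref{cub} gives
\[
|w_l|\lesssim\frac{|p|\,|\omega_l|}{|\omega_l^2-\omega_i^2|}\lesssim\frac{|p|}d,\qquad|\omega_lw_l|\lesssim\frac{|p|\,\omega_l^2}{|\omega_l^2-\omega_i^2|}\lesssim|p|\Big(1+\frac{|\omega_i|}d\Big).
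\]
From $\omega_iw_i=p-\sum_{l\ne i}\omega_lw_l$ we also get $|w_i|\lesssim|p|/d$. Since $|w|=1$, we obtain $|p|\gtrsim d$, which is (R1).

By symmetry it remains to examine two of the circles, away from $F$.

On $\{\omega_3=0\}$ we have $w=\mathbf e_3$ and $c^2=c_{44}$. The restriction of $B-c^2$ to $w^\perp$ has determinant $\chi(\chi+2\mu)\omega_1^2\omega_2^2\ne0$ and off-diagonal entry $\mu\omega_1\omega_2\ne0$. So $B$ has simple eigenvalues. For small $\epsilon=\omega_3$ we have $p=O(\epsilon)$. Then \eqref{cub} gives $\lambda=O(\epsilon^2)$ and $\omega_lw_l=-\mu p/\chi+O(\epsilon^2)$ for $l=1,2$. Hence $p=\epsilon-2\mu p/\chi+O(\epsilon^2)$, and
\[
|\nabla a|=\frac{|\gamma\chi|}{|\chi+2\mu|}.
\]

On $\{\omega_1=\omega_2\}$ we have $w=(\mathbf e_1-\mathbf e_2)/\sqrt2$ and $c^2=c_{44}+\chi\omega_1^2$. In the basis $(\mathbf e_1+\mathbf e_2)/\sqrt2,\ \mathbf e_3$, the restriction of $B-c^2$ to $w^\perp$ has determinant $2\mu\chi\omega_1^2(\omega_3^2-\omega_1^2)\ne0$ and off-diagonal entry $\sqrt2\mu\omega_1\omega_3\ne0$. So the eigenvalues are again simple, and (R2) holds. For small $\epsilon=(\omega_2-\omega_1)/\sqrt2$, eliminating $\lambda$ from the first two equations in \eqref{cub} gives
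\[
\chi(\omega_2^2-\omega_1^2)=\sqrt2\,\mu p\,(\omega_1+\omega_2)+O(\epsilon^2).
\]
Hence $p=\chi\epsilon/\mu+O(\epsilon^2)$ and $|\nabla a|=|\gamma\chi/\mu|$.

The sum of $(w\cdot P)^2$ is $|P|^2$ over the three circles of the first kind, and $2|P|^2$ over the six circles of the second kind. On the latter, $c^2=c_{44}+\frac\chi2\sin^2\vartheta$ in terms of arc length $\vartheta$. Inserting these values into \eqref{log} gives the stated formula.
\end{proof}

\end{document}
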